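# On the Optimal Sample Size of Random Convex Programs with Structured Dependence on the Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

The scenario approach replaces a chance constraint by sampled constraints, whose required number is governed by Helly's dimension. Zhang, Grammatico, Schildbach, Goulart and Lygeros bounded this dimension for constraints in which decision and uncertainty separate. We show that separability is unnecessary: in every convex scenario program, Helly's dimension is at most the sum of the VC-dimensions of the constraint rows. We turn this into a sample size through a binomial tail bound that, unlike the classical one, remains true for degenerate programs. For $r$ constraints that are affine in a $d$-dimensional uncertainty, we replace $r(d+1)$ in the sample size by $rd$, for every distribution, at the price of one additional sample. For quadratic constraints we likewise replace $rd(d+3)/2+r$ by $rd(d+3)/2$. For $d\ge2$ and small violation levels, both sample sizes are within one sample of the best possible. The results are applied to Randomized Model Predictive Control.

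## 1. Introduction

Control decisions are often computed by optimizing over a model whose parameters or disturbances are unknown. Enforcing the constraints for every possible realization can be costly, so one frequently asks only that they hold with high probability. The resulting chance constrained problems are rarely tractable. Randomized methods impose the constraints on a finite random sample instead, and their analysis must say how large this sample has to be.

Two theories give an answer. Statistical learning theory measures the complexity of the constraint by its Vapnik–Chervonenkis (VC) dimension [7, 8]. The scenario approach [2, 3, 4] applies to convex programs and uses *Helly's dimension*, the largest possible number of samples whose individual removal improves the cost.

Helly's dimension never exceeds the number of decision variables, and the support rank of [5] refines this bound using structure in the decision space. Structure in the uncertainty space was exploited by Zhang et al. [1]. For $r$ constraints of the form $G(x)q(\delta)+H(x)+s(\delta)\le0$ with $q(\delta)\in\mathbb R^m$, they proved the bound $r(m+1)$. Their two sample size theorems use the resulting values $r(d+1)$ and $rd(d+3)/2+r$ for affine and quadratic dependence on $\delta\in\mathbb R^d$. In the affine case, the smaller value $rd$ was obtained in [6] under hypotheses on both the distribution and the optimizer. To our knowledge these remain the best a priori bounds for these classes. Later work has largely concerned a posteriori guarantees and degenerate programs [9, 10, 11, 12].

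This paper improves on [1] in three ways.

- For arbitrary dependence on the uncertainty, we bound Helly's dimension by the sum of the VC-dimensions of the constraint rows. The fundamental lemma of [1] is a special case.
- We show that the classical tail bound in terms of Helly's dimension can fail for degenerate programs, and that it always holds once the dimension is increased by one. For scenario programs, this sharpens the bound of [9].
- We lower both sample sizes of [1] without further hypotheses, and give lower bounds that match up to one sample when the violation level is small.

Section 2 describes the setting and treats degeneracy. Section 3 contains the main results, which Section 4 relates to earlier bounds. Section 5 applies them to Model Predictive Control (MPC), and Section 6 concludes. The longer proofs are collected in Appendix A.

## 2. Problem Description and Technical Background

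Let $\delta\in\Delta\subseteq\mathbb R^d$ have distribution $\mathbb P$, let $\mathcal X\subset\mathbb R^n$ be compact and convex, and let $J:\mathbb R^n\to\mathbb R$ be convex. The constraint function $g:\mathbb R^n\times\Delta\to\mathbb R^r$ has rows $g_1,\dots,g_r$. The violation probability of a decision $x$ is
$$V(x):=\mathbb P[\,g_i(x,\delta)>0\text{ for some }i\,].$$
Given $\epsilon\in(0,1)$, the chance constrained problem is to minimize $J$ over $\mathcal X$ subject to $V(x)\le\epsilon$. Write $[N]:=\{1,\dots,N\}$. For independent samples $\omega=(\delta^{(1)},\dots,\delta^{(N)})$ from $\mathbb P$, the scenario program is
$$\mathrm{SP}[\omega]:\qquad \min_{x\in\mathcal X}J(x)\quad\text{s.t.}\quad g(x,\delta^{(j)})\le0\quad\forall j\in[N].\tag{1}$$

**Standing Assumption 1 (Regularity).** Each $g_i(\cdot,\delta)$ is convex on $\mathbb R^n$, hence continuous. For every $N\ge0$, $\mathrm{SP}[\omega]$ almost surely has a unique minimizer $x^\star$. The function $g$ and all minimizers considered are measurable.

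This is the setting of [1], whose proofs also use convexity row by row. A convex cost reduces to the linear cost used there by means of an epigraph variable.

**Definition 1 (Support sample [2, 4]).** A sample is a *support sample* if its removal lowers the optimal cost. The problem is *non-degenerate* if, for every $N$, the support samples alone almost surely yield the minimizer $x^\star$.

**Definition 2 (Helly's dimension [4]).** *Helly's dimension* $\zeta$ is the least integer that, for every $N$, almost surely bounds the number of support samples.

We study the failure probability $\pi_N$ and compare it with the binomial tail $\Phi$:
$$\pi_N(\epsilon):=\mathbb P^N[V(x^\star)>\epsilon],\qquad \Phi(N,k,\epsilon):=\sum_{j=0}^{k-1}\binom Nj\epsilon^j(1-\epsilon)^{N-j}.\tag{2}$$
The classical result [4, Theorem 3.3] (see also [12]) states that
$$\text{if the problem is non-degenerate and }\zeta\le k,\text{ then }\pi_N(\epsilon)\le\Phi(N,k,\epsilon).\tag{3}$$
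Moreover [4], for $\beta\in(0,1)$ we have $\Phi(N,k,\epsilon)\le\beta$ whenever
$$N\ge\frac2\epsilon\Big(k-1+\ln\frac1\beta\Big).\tag{4}$$

### 2.1. Degenerate programs

Non-degeneracy is hard to verify when $\mathbb P$ is unknown, but it cannot be deleted from (3). The following example is based on the square, a familiar source of degeneracy in abstract linear programming [15].

**Example 1.** For $x=(a,b)\in\mathbb R^d\times\mathbb R$, let
$$J(x)=\tfrac12\|a\|^2-b,\qquad g(x,\delta)=a^\top\delta+b,\tag{5}$$
where $\|\cdot\|$ is the Euclidean norm. Let $p$ be the point of least norm in the convex hull of the samples. Feasibility implies $b\le-a^\top p$, so $J\ge\frac12\|a+p\|^2-\frac12\|p\|^2$. The point $(-p,\|p\|^2)$ satisfies all sampled constraints. It is therefore the unique minimizer whenever it lies in $\mathcal X$.

Take $d=2$ and $\mathcal X=\{\|a\|\le2b\le8\}$. Let $\delta$ be uniform on the union $\Delta$ of the four segments $\pm[1,2]e_1$, $\pm[1,2]e_2$. There are three cases.

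- If two opposite segments are sampled, then $x^\star=0$ and $V(x^\star)=0$.
- If exactly two adjacent segments are sampled, let $s_1,s_2$ be the norms of their innermost samples. The line $g(x^\star,\cdot)=0$ passes through these two samples, and $V(x^\star)=\frac12+\frac{s_1-1}4+\frac{s_2-1}4$.
- If only one segment is sampled, then $V(x^\star)\ge\frac34$.

In the last two cases $1/\sqrt2\le\|p\|\le2$, so the minimizer does lie in $\mathcal X$. At most two samples always determine it, and $\zeta=2$. For $N=2$ the cases have probabilities $\frac14,\frac12,\frac14$, whence
$$\pi_2(0.6)=1-\tfrac14-\tfrac12\cdot\tfrac{0.4^2}{2}=0.71>0.64=\Phi(2,2,0.6).$$

Our first result shows that degeneracy costs at most one dimension. Its proof does not use convexity.

**Lemma 1.** If $\zeta\le k$, then $\pi_N(\epsilon)\le\Phi(N,k+1,\epsilon)$ for all $N\ge1$ and $\epsilon\in(0,1)$.

## 3. Structured Dependence on the Uncertainty

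A family of sets *shatters* a finite set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. Its VC-dimension is the largest size of a shattered set. Let $v_i$ be the VC-dimension of the family
$$\{\delta\in\Delta:\ g_i(x,\delta)>0\},\qquad x\in\mathcal X,$$
and put $v:=v_1+\dots+v_r$. The next statement is the basis of this section.

**Lemma 2.** Helly's dimension satisfies $\zeta\le v$.

The idea is that, for an irredundant set of constraints, convex combinations of the leave-one-out solutions realize every nonempty pattern of violations.

**Theorem 1.** Suppose $v<\infty$. Then, for all $N\ge1$ and $\epsilon\in(0,1)$,
$$\pi_N(\epsilon)\le\Phi(N,v+1,\epsilon).$$
In particular, $V(x^\star)\le\epsilon$ with confidence at least $1-\beta$ if $N\ge\frac2\epsilon\big(v+\ln\frac1\beta\big)$. For non-degenerate problems, $\pi_N(\epsilon)\le\Phi(N,v,\epsilon)$.

*Proof.* Combine Lemma 2 with Lemma 1, (3) and (4). ∎

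In general $v+1$ cannot be replaced by $v$, because $v=2$ in Example 1. To see this, note that among three points of $\Delta$, two lie on opposite segments or on the same segment. In the first case, satisfying both forces $b\le0$, so $x=0$ and the third point is satisfied too. In the second case, since $b\ge0$, satisfying the inner point forces satisfying the outer one. No triple is shattered.

### 3.1. Separable dependence on the uncertainty

We use a theorem of Wenocur and Dudley [19]. For fixed functions $\phi:Z\to\mathbb R^m$ and $\sigma:Z\to\mathbb R$,
$$\text{the sets }\{z\in Z:\ w^\top\phi(z)+\sigma(z)>0\},\ w\in\mathbb R^m,\text{ have VC-dimension at most }m.\tag{6}$$
Consider, with $G(x)\in\mathbb R^{r\times m}$ and $q(\delta)\in\mathbb R^m$,
$$g(x,\delta)=G(x)q(\delta)+H(x)+s(\delta).\tag{7}$$
By (6) we have $v\le r(m+1)$. Likewise $v\le rm$ if $H=0$, and $v\le r$ if $G=0$. Lemma 2 thus contains Lemma 1 and Propositions 1–4 of [1]. For this class, degeneracy turns out to cost nothing.

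**Proposition 1.** If $g$ is as in (7), then $\pi_N(\epsilon)\le\Phi(N,r(m+1),\epsilon)$, whether or not the problem is degenerate.

### 3.2. Affine and quadratic dependence on the uncertainty

Now let $m\ge1$ and
$$g(x,\delta)=G(x)q(\delta)+H(x).\tag{8}$$
Taking for $q$ the non-constant monomials covers rows that are affine in $\delta$, with $m=d$, and rows that are quadratic in $\delta$, with $m=d(d+3)/2$. Polynomials of degree $\ell$ correspond to $m=\binom{d+\ell}{\ell}-1$.

**Proposition 2.** If $g$ is as in (8), then $\zeta\le\max\{m+1,\,rm\}$.

**Theorem 2.** If $g$ is as in (8), then for every distribution $\mathbb P$, all $N\ge1$ and all $\epsilon\in(0,1)$,
$$\pi_N(\epsilon)\le\Phi(N-1,rm,\epsilon).\tag{9}$$

Theorems 1 and 2 of [1] have $\Phi(N,r(m+1),\epsilon)$ on the right-hand side. One more trial adds at most one success, so for $N>rm$,
$$\Phi(N-1,rm,\epsilon)<\Phi(N,rm+1,\epsilon)\le\Phi(N,r(m+1),\epsilon).$$
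Hence (9) is strictly stronger. In terms of (4) it saves $2r/\epsilon-1$ samples, up to rounding.

The proof treats one sample as a deterministic constraint. After a small relaxation, every row is strictly negative at that sample and can be normalized by its value there. This removes one parameter from each of the $r$ rows.

### 3.3. Tightness of the bounds

**Theorem 3.**

(a) Let $r\ge1$. Consider either the affine case with $d\ge2$ or the quadratic case with $d\ge1$, and put $k=rm$. There is a problem in this class with $\zeta=k$ such that, for all $N\ge1$,
$$\pi_N(\epsilon)=\Phi(N,k,\epsilon)\qquad\text{if }\epsilon<1/k.$$
The same problem satisfies $\pi_N(\epsilon)\ge\Phi(N,k,\epsilon)-k(1-1/k)^N$ for all $\epsilon\in(0,1)$.

(b) For every $d\ge1$ there is an affine problem with $r=1$ and $\zeta=d+1$ such that $\pi_N(\frac12)=\Phi(N-1,d,\frac12)$ for all $N\ge1$.

Let $N_0$ be the least $N$ with $\Phi(N,rm,\epsilon)\le\beta$, and let $\epsilon<1/(rm)$. By Theorems 2 and 3(a), the least sample size that guarantees $\pi_N(\epsilon)\le\beta$ throughout either class is **$N_0$ or $N_0+1$**.

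Part (b) shows that (9) can hold with equality, so $N-1$ cannot in general be replaced by $N$. The two parts also show that Proposition 2 is exact in the affine case for all $r$ and all $d\ge2$.

### 3.4. Norm constraints

Theorem 1 also covers constraints that are not separable. Consider rows
$$g_i(x,\delta)=\|A_i(x)\delta+b_i(x)\|-c_i(x),\tag{10}$$
where $A_i,b_i$ are affine and $c_i$ is concave. Squaring produces a quadratic function of $\delta$, but the term $-c_i(x)^2$ in general destroys convexity in $x$. The results of [1] therefore do not apply. The VC-dimension, in contrast, depends only on the violation sets.

**Proposition 3.** If $g$ is as in (10), then $\zeta\le v\le rd(d+3)/2$, whatever the number of rows of the matrices $A_i$.

## 4. Discussion

### 4.1. Connection to the support rank

Neither the support rank [5] nor $v$ dominates the other, and the smaller resulting sample size should be used. The new bounds can help even when the data are affine in $x$. In the affine case of (8), the support rank can be $r(d+1)$, against $rd$ in Theorem 2. For one constraint (10) with affine $c_1$ and an $\ell\times d$ matrix $A_1$, it can be $\ell(d+1)+1$, whereas Proposition 3 does not depend on $\ell$.

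### 4.2. Comparison with statistical learning theory

Let $\xi$ be the VC-dimension of the joint violation sets $\{\delta:\max_ig_i(x,\delta)>0\}$. Learning theory gives sample sizes of order $\frac1\epsilon(\xi\ln\frac1\epsilon+\ln\frac1\beta)$ [7, 8]. It was observed in [1] that the scenario approach does better for affine and quadratic constraints.

Theorem 1 extends this observation to all convex programs. Applied to the single row $\max_ig_i$, it shows that $\frac2\epsilon(\xi+\ln\frac1\beta)$ samples suffice. Applied row by row, it may save a further logarithm, since unions of $r$ half-spaces can have VC-dimension of order $rd\log r$ [22]. Note that the learning bounds cover every feasible point of (1), while ours concern the minimizer.

Rates without the factor $\ln\frac1\epsilon$ were known for majority votes [14], and for stable compression schemes and certain specially designed proper learners [13]. Under convexity, the ordinary scenario solution already attains this rate in terms of the VC-dimension.

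### 4.3. Connection to other results

The closest predecessor of Theorem 2 is [6]. As summarized in [1], it bounds the number of support samples by $rd$ in the affine case, provided that $\mathbb P$ is absolutely continuous and $G(x^\star)\neq0$. The second hypothesis concerns the solution of a program that has yet to be sampled. Theorem 2 removes both at the price of one sample. The example behind Theorem 3(b) shows that this price can be unavoidable even for an absolutely continuous distribution.

For possibly degenerate problems with $\zeta\le k\le N$, the best earlier a priori bound known to us is due to Berger [9]:
$$\pi_N(\epsilon)\le\min_{k\le l\le N}\binom Nk\binom lk^{-1}(1-\epsilon)^{N-l}.\tag{11}$$
If $Y$ is binomial with parameters $N$ and $\epsilon$, then $\Phi(N,k+1,\epsilon)=\Pr[Y\le k]$. Markov's inequality for $\binom{N-Y}{N-l}$ bounds this probability by the $l$-th term in (11). Lemma 1 therefore implies (11) for scenario programs, and replaces a moment estimate of the binomial tail by the tail itself. The result of [9] also covers stable algorithms that do not minimize a cost, which Lemma 1 does not.

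The a posteriori bound of [10] was recently shown to be tight [11]. That statement concerns all compression sizes simultaneously, and does not determine the best bound for a size known in advance. Finally, [3] proves (3) for $k=n$ without non-degeneracy, under an interiority condition. Example 1 has $n=3$ and does not conflict with it.

## 5. Randomized Model Predictive Control

Consider the system $y_{t+1}=Ay_t+Bu_t+E\delta_t$ with $\delta_t\in\mathbb R^{n_\delta}$, controlled by the policy
$$u_t=h_t+\sum_{j=0}^{t}M_{t,j}\delta_j.$$
Here the current disturbance is measured before the input is chosen, as when production is planned after orders arrive. The state $y_t$ is affine in the policy parameters for fixed disturbances. For a fixed policy, it is affine in $(\delta_0,\dots,\delta_{t-1})\in\mathbb R^d$, where $d=tn_\delta$.

Suppose that each stage has its own chance constraint and an independent multi-sample, and that the sampled programs are feasible with unique minimizers in a compact convex set. Conditioning on the samples of the other stages makes their constraints part of $\mathcal X$. Section 3 then gives the bounds in Table 1.

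**Table 1.** Bounds on the failure probability at stage $t$. The radius $\gamma_t$ is a decision variable and $\ell=\operatorname{rank}C$.

| Constraint | Earlier bound | This paper |
|---|---|---|
| $Fy_t\le f$, with $n_f$ rows | $\Phi(N,n_f(d+1),\epsilon)$ [1] | $\Phi(N-1,n_fd,\epsilon)$ |
| $\lVert Cy_t\rVert\le\gamma_t$ | $\Phi(N,\ell(d+1)+1,\epsilon)$ [5] | $\Phi(N,d(d+3)/2+1,\epsilon)$ |

As an illustration, evaluate (4) with $\epsilon=0.05$ and $\beta=10^{-6}$. For $n_f=20$ and $d=2$, the first row of the table lowers the sample size from 2913 to 2114. For $\ell=50$ and $d=4$, the second row lowers it from 10553 to 1113.

If the policy is strictly causal ($M_{t,t}=0$), then $\delta_{t-1}$ enters $y_t$ additively. For polyhedral constraints one should then use Proposition 1 with $m=d-n_\delta$.

## 6. Conclusion

Helly's dimension of a convex scenario program is bounded by the sum of the VC-dimensions of its rows, and degeneracy adds at most one to the dimension in the binomial tail bound. For affine and quadratic dependence on an uncertainty of dimension $d\ge2$, the worst-case sample size is now known to within one sample when $\epsilon<1/(rm)$. We leave open whether the additional sample is needed for $r\ge2$, and what the exact worst case is for larger $\epsilon$.

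## Appendix A. Proofs

### Proof of Lemma 1

The counting step uses the linear algebra method, in the spirit of Alon and Kalai [16] and of Smolensky's polynomial proof of the Sauer–Shelah lemma [17].

Say that a set of samples is *determining* if it yields the same minimizer as the whole multi-sample. Removing an element from an inclusion-minimal determining set changes the minimizer and hence, by uniqueness, lowers the cost. All elements of such a set are thus support samples of its own program. Almost surely it has at most $k$ elements.

Let $z_1,z_2,\dots$ be independent with law $\mathbb P$, and let $M\ge N$. Almost surely, uniqueness and the preceding remark hold for all subcollections of $z_1,\dots,z_M$. Fix such a realization. For $a\in[M]^N$, define:

- $x(a)$, the minimizer for the samples $z_{a_1},\dots,z_{a_N}$;
- $I(a)\subseteq[N]$, a set of at most $k$ positions whose samples determine $x(a)$;
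- $F(a):=\{l\in[M]:g(x(a),z_l)\le0\}$, which contains every $a_j$.

Put $t=\lceil\epsilon M\rceil$, and call $a$ *bad* if $|F(a)|\le M-t$.

**Claim.** There are at most $M^N\Phi(N,k+1,t/M)$ bad tuples.

*Proof.* For bad $a$, define a polynomial in $y_1,\dots,y_N$ by
$$f_a(y)=\prod_{j\in I(a)}\ \prod_{l\in[M]\setminus\{a_j\}}(y_j-l)\ \cdot\prod_{j\notin I(a)}\ \prod_{l\in F(a)\setminus\{a_j\}}(y_j-l).$$
Clearly $f_a(a)\ne0$. Suppose that $b\in[M]^N$ satisfies $f_a(b)\ne0$ and $J(x(b))\le J(x(a))$. The first product forces $b_j=a_j$ for $j\in I(a)$. Then $x(b)$ is feasible for the program with these samples, whose unique minimizer is $x(a)$. Hence $x(b)=x(a)$, and so every $b_j$ lies in $F(a)$. The second product now forces $b=a$.

It follows that the $f_a$ are linearly independent. Indeed, in a nontrivial linear combination, choose among the tuples with nonzero coefficient one of least cost, and evaluate there. Exactly one term is nonzero.

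Each $f_a$ has degree at most $M-1$ in every variable, and at most $M-t-1$ in the variables outside $I(a)$. It is therefore a combination of monomials with exponents in $\{0,\dots,M-1\}$, at most $k$ of which are $\ge M-t$. The number of these monomials is
$$\sum_{j=0}^{\min\{k,N\}}\binom Njt^j(M-t)^{N-j}=M^N\Phi(N,k+1,t/M).\qquad∎$$

Let $\theta_M$ be the probability that $(1,\dots,N)$ is bad. By symmetry, every tuple with distinct entries is bad with this probability. Taking expectations in the claim gives
$$M(M-1)\cdots(M-N+1)\,\theta_M\le M^N\Phi(N,k+1,t/M).$$
Thus $\limsup_M\theta_M\le\Phi(N,k+1,\epsilon)$.

Now condition on $z_1,\dots,z_N$. If their minimizer has violation probability greater than $\epsilon$, the strong law of large numbers shows that $(1,\dots,N)$ is almost surely bad for all large $M$. Fatou's lemma yields $\pi_N(\epsilon)\le\liminf_M\theta_M$. ∎

### Proof of Lemma 2

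The geometric step is a form of Klee's theorem [18] that a minimal non-intersecting family of closed convex sets does not have a convex union. We prove the version needed.

Fix $\omega$ with minimizer $x^\star$, and let $K=\{x\in\mathcal X:J(x)<J(x^\star)\}$, a convex set. For a pair $p=(j,i)\in[N]\times[r]$, let $C_p=\{x\in\mathcal X:g_i(x,\delta^{(j)})\le0\}$. This set is closed and convex, and contains $x^\star$. By optimality, no point of $K$ lies in all the $C_p$. Choose an inclusion-minimal set $P$ of pairs with
$$K\cap\bigcap_{p\in P}C_p=\varnothing.$$
Every support sample occurs in a pair of $P$, so it suffices to prove $|P|\le v$. By minimality, for each $p\in P$ there is a point $x_p\in K$ that lies in $C_{p'}$ for all $p'\in P\setminus\{p\}$.

**Claim.** For every $S\subseteq P$ there is $x\in\mathcal X$ with $\{p\in P:x\notin C_p\}=S$.

*Proof.* For $S=\varnothing$ take $x^\star$. Otherwise let $T=\operatorname{conv}\{x_p:p\in S\}$. This compact set lies in $K$, and in $C_p$ for all $p\in P\setminus S$. The distance $d_p$ to $C_p$ is convex and continuous. Let $\bar x$ minimize $\max_{p\in S}d_p$ over $T$, with value $\mu$. The choice of $P$ gives $\mu>0$.

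Suppose that $d_{p_0}(\bar x)<\mu$ for some $p_0\in S$. At the point $(1-\tau)\bar x+\tau x_{p_0}\in T$, convexity gives $d_p\le(1-\tau)\mu$ for all $p\in S\setminus\{p_0\}$. For small $\tau>0$ we also have $d_{p_0}<\mu$ there. This contradicts the definition of $\mu$. Hence $d_p(\bar x)=\mu>0$ for all $p\in S$. ∎

By the claim, for each $i$ the samples $\delta^{(j)}$ with $(j,i)\in P$ are distinct and are shattered by the violation sets of row $i$. There are at most $v_i$ of them, so $|P|\le v$. ∎

### A perturbation lemma

The next lemma adapts the "heating and cooling" argument of [3]. The perturbation is chosen to preserve the structure in the uncertainty.

**Lemma 3.** Let $h:\mathbb R^n\to\mathbb R^r$ have convex components and satisfy $h\le0$ on $\mathcal X$. For $\eta\in(0,1)$ and $u\in[0,1]$, define
$$g_i^\eta(x,\delta,u)=(1-\eta u)\,g_i(x,\delta)+\eta u\,h_i(x)-\eta.$$
Suppose that for every $\eta$ the VC-dimensions of the rows of $g^\eta$, with uncertainty $(\delta,u)$, sum to at most $k$, where $k\ge1$. Then the original problem satisfies $\pi_N(\epsilon)\le\Phi(N,k,\epsilon)$.

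*Proof.* Attach to each sample an independent $u$, uniform on $[0,1]$. Consider the scenario program with constraint $g^\eta$ and cost $J(x)+\eta\|x\|^2$. It is convex, and $x^\star$ is feasible for it. By strict convexity it has a unique minimizer $x_\eta$. By Lemma 2, its Helly's dimension is at most $k$.

*The perturbed problem is non-degenerate.* For fixed $x\in\mathcal X$ and $\delta$, the affine function
$$w\mapsto(1-w)g_i(x,\delta)+wh_i(x)-\eta$$
is negative at $w=1$, so it has at most one zero. Hence $g^\eta_i(x,\delta,u)=0$ has probability zero for each fixed $x\in\mathcal X$. Let $x_I$ be the perturbed minimizer for the samples indexed by $I\subseteq[N]$. By independence, almost surely for all $I$, no row of a sample outside $I$ vanishes at $x_I$.

Choose an inclusion-minimal $I$ with $x_I=x_\eta$. The samples outside $I$ are not support samples, and they are strictly satisfied at $x_\eta$. For $j\in I$, the point $x_{I\setminus\{j\}}$ has lower cost than $x_\eta$. A short step from $x_\eta$ towards it lowers the cost and satisfies all samples other than $j$. So $I$ is exactly the set of support samples, which proves non-degeneracy.

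Writing $V^\eta$ for the perturbed violation probability, (3) gives
$$\Pr[V^\eta(x_\eta)>\epsilon]\le\Phi(N,k,\epsilon).$$

*Passage to the limit.* Let $\eta\to0$ along a sequence, keeping the samples fixed. We have $J(x_\eta)\le J(x^\star)+\eta\|x^\star\|^2$. If a subsequence of $x_\eta$ converges to $x'$, then along it $g^\eta(x_\eta,\delta,u)\to g(x',\delta)$ for every $(\delta,u)$. Thus $x'$ is feasible and optimal for (1). Compactness and uniqueness give $x_\eta\to x^\star$.

Consequently, if $g_i(x^\star,\delta)>0$, then $g_i^\eta(x_\eta,\delta,u)>0$ for all small $\eta$. By Fatou's lemma, $\liminf V^\eta(x_\eta)\ge V(x^\star)$. A second application of Fatou's lemma gives $\pi_N(\epsilon)\le\liminf\Pr[V^\eta(x_\eta)>\epsilon]$. ∎

### Proof of Proposition 1

Take $h=0$ in Lemma 3. Then $g_i^\eta=w^\top\phi+\sigma$, where
$$w=(G_i(x),H_i(x)),\qquad\phi=(1-\eta u)(q(\delta),1),\qquad\sigma=(1-\eta u)s_i(\delta)-\eta.$$
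By (6), each row has VC-dimension at most $m+1$. ∎

### Proof of Theorem 2

Condition on $\delta^{(N)}=\bar\delta$, and put $\bar{\mathcal X}=\{x\in\mathcal X:g(x,\bar\delta)\le0\}$. Then $x^\star$ is the minimizer of the scenario program on $\bar{\mathcal X}$ with $N-1$ samples. By Fubini's theorem, this problem satisfies Standing Assumption 1 for almost every $\bar\delta$.

Apply Lemma 3 to it with $h=g(\cdot,\bar\delta)$, which is convex and nonpositive on $\bar{\mathcal X}$. By (8),
$$g_i^\eta(x,\delta,u)=(1-\eta u)\,G_i(x)\big(q(\delta)-q(\bar\delta)\big)-\big(\eta-h_i(x)\big).$$
Since $\eta-h_i(x)>0$ on $\bar{\mathcal X}$, this has the same sign as $w^\top\phi(\delta,u)-1$, where
$$w=\frac{G_i(x)^\top}{\eta-h_i(x)}\in\mathbb R^m,\qquad\phi(\delta,u)=(1-\eta u)\big(q(\delta)-q(\bar\delta)\big).$$
By (6), each row has VC-dimension at most $m$. The conditional failure probability is therefore at most $\Phi(N-1,rm,\epsilon)$. Averaging over $\bar\delta$ proves (9). ∎

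### Proof of Proposition 2

Let $S\neq\varnothing$ index the support samples, and let $x_j$ be the minimizer without sample $j\in S$. Put $q_l=q(\delta^{(l)})$ and $Q=\operatorname{conv}\{q_l:l\in S\}$.

Any convex combination $\sum_j\lambda_jx_j$ has lower cost than $x^\star$ and satisfies all samples outside $S$. It must violate some row $i$ of some sample $l\in S$, and then $\sum_j\lambda_jg_i(x_j,\delta^{(l)})>0$ by convexity. The minimax theorem for matrix games gives weights $\mu_{li}\ge0$ such that
$$\sum_{l\in S}\sum_{i=1}^r\mu_{li}\,g_i(x_j,\delta^{(l)})>0\qquad\forall j\in S.$$
Put $\mu_i=\sum_l\mu_{li}$ and $p_i=\sum_l\mu_{li}q_l/\mu_i\in Q$, taking any point of $Q$ if $\mu_i=0$. The inequalities become
$$\sum_{i=1}^r\mu_i\big(G_i(x_j)p_i+H_i(x_j)\big)>0\qquad\forall j\in S.$$
If all the $p_i$ lay in $\operatorname{conv}\{q_l:l\in S\setminus\{j\}\}$, every term in the $j$-th sum would be nonpositive. So no proper subset of $S$ has all the $p_i$ in the convex hull of its points $q_l$.

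If the $p_i$ coincide, Carathéodory's theorem gives $|S|\le m+1$. Otherwise we use a known extension of that theorem (cf. [23]), whose argument we include. Let $z$ be the mean of the $p_i$. For $p_i\ne z$, let $p_i'=z+t_i(p_i-z)$, with $t_i\ge1$ maximal subject to $p_i'\in Q$. Since $\sum_i(p_i'-z)/t_i=0$, the convex hull of the $p_i'$ contains $z$, and hence every $p_i$. Each $p_i'$ is a boundary point of $Q\subset\mathbb R^m$, so it is a convex combination of at most $m$ of the $q_l$. Therefore $|S|\le rm$. ∎

### Proof of Theorem 3

**(a)** Let $\mathcal P$ be the space of polynomials of degree at most one (affine case) or two (quadratic case). It has dimension $m+1$.

*Construction.* We first choose functions $\varphi_i\in\mathcal P$ and sets $S_i$ on which they vanish.

- In the affine case, take distinct unit vectors $n_1,\dots,n_r$ and $\kappa\in(0,1)$ such that the caps $\{\|\delta\|=1,\ n_i^\top\delta\ge\kappa\}$ are disjoint. Put $\varphi_i(\delta)=n_i^\top\delta-\kappa$ and $S_i=\{\|\delta\|=1,\ \varphi_i(\delta)=0\}$.
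- In the quadratic case, take points $z_1,\dots,z_r$ at mutual distances greater than 2. Put $\varphi_i(\delta)=1-\|\delta-z_i\|^2$ and $S_i=\{\varphi_i=0\}$.

In both cases $\nabla\varphi_i\ne0$ on $S_i$, and $\varphi_i<0$ on $S_{i'}$ for $i'\ne i$. The only members of $\mathcal P$ that vanish on $S_i$ are the multiples of $\varphi_i$. The restrictions of $\mathcal P$ to $S_i$ thus form an $m$-dimensional space. Hence there are $p_{il}\in S_i$ and $\psi_{il}\in\mathcal P$, for $l\in[m]$, with $\psi_{il}(p_{il'})=1_{l=l'}$. Define
$$\mathcal X=[-\rho,\rho]^{k},\qquad J(x)=\sum_{i,l}x_{il},\qquad g_i(x,\delta)=\varphi_i(\delta)-\sum_{l=1}^mx_{il}\psi_{il}(\delta).$$
Let $\mathbb P$ spread mass $1/k$ uniformly on each of the segments
$$L_{il}=\{p_{il}+\tau\nabla\varphi_i(p_{il}):0\le\tau\le\tau_0\}.$$
Choose first $\rho>0$ and then $\tau_0>0$ so small that the segments are disjoint and, for all $x\in\mathcal X$:

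1. $g_i(x,\cdot)<0$ on $L_{i'l}$ whenever $i'\neq i$;
2. $g_i(x,\cdot)$ is strictly increasing in $\tau$ on $L_{il}$;
3. on $L_{il}$ we have $|\varphi_i|\le\rho/4$ and $\sum_{l'}|\psi_{il'}-1_{l'=l}|\le1/(4m)$.

*Solution of the scenario program.* By properties 1 and 2, the program splits into $r$ linear programs, and on each segment only the outermost sample (largest $\tau$) matters. Fix $i$, and write $x\in\mathbb R^m$ for its block of variables. If $L_{il}$ is sampled, write the constraint of its outermost sample $\delta$ as $A_lx\ge\gamma_l$, where $A_l=(\psi_{il'}(\delta))_{l'}$ and $\gamma_l=\varphi_i(\delta)$. Otherwise put $A_l=e_l^\top$ and $\gamma_l=-\rho$. The feasible set is $\{x\in[-\rho,\rho]^m:Ax\ge\gamma\}$.

By property 3, all absolute row and column sums of $A-I$ are at most $1/4$. So $A$ is invertible, and $y=A^{-\top}\mathbf 1$ satisfies $\|y-\mathbf 1\|_\infty\le1/3$. Since $y>0$ and $\mathbf 1^\top x=y^\top Ax$, the unique minimizer over $\{Ax\ge\gamma\}$ is $\bar x=A^{-1}\gamma$.

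We have $\|\bar x\|_\infty\le4\rho/3$. Hence $|\bar x_l|\le\rho/4+\rho/3<\rho$ if $L_{il}$ is sampled, while $\bar x_l=-\rho$ otherwise. Thus $\bar x$ lies in the box and is the unique solution.

On a sampled segment, $g_i$ vanishes at the outermost sample and is positive exactly beyond it. On an unsampled segment, $g_i\ge\rho-\rho/4-\rho/4>0$. Therefore
$$V(x^\star)=\sum_{i,l}T_{il},$$
where $T_{il}$ is the mass of $L_{il}$ beyond its outermost sample, or $1/k$ if there is none. If each segment has exactly one sample, removing any of them changes the minimizer. So $\zeta=k$.

*Distribution of the violation.* Let $N\ge k$. On the event that all segments are sampled, the vector $(T_{il})$ has density
$$\frac{N!}{(N-k)!}\Big(1-\sum_{i,l}t_{il}\Big)^{N-k}\qquad\text{on }[0,1/k)^k.$$
The integral of this expression over the simplex $\{t\ge0,\ \sum t_{il}\le\epsilon\}$ is
$$\frac{N!}{(N-k)!\,(k-1)!}\int_0^\epsilon s^{k-1}(1-s)^{N-k}\,ds=1-\Phi(N,k,\epsilon).$$
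If $\epsilon<1/k$, then $V(x^\star)\le\epsilon$ forces all segments to be sampled, and the simplex lies in the cube. This proves the equality. For general $\epsilon$, the integral still bounds the probability that all segments are sampled and $V(x^\star)\le\epsilon$. Some segment is unsampled with probability at most $k(1-1/k)^N$, which proves the inequality. For $N<k$, some segment is always unsampled and $\Phi(N,k,\epsilon)=1$, so both statements again hold.

**(b)** Take (5) with $\delta$ uniform on the unit ball and $\mathcal X=\{\|a\|\le1,\ |b|\le1\}$. If $p=0$, then $V(x^\star)=0$. Otherwise the violation set $\{\delta:p^\top\delta<\|p\|^2\}$ has probability greater than $1/2$. So $\pi_N(\frac12)$ is the probability that the convex hull of the samples misses the origin.

Wendel's theorem [20] states that, for a centrally symmetric distribution with a density on $\mathbb R^d$, this probability is
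$$2^{1-N}\sum_{j=0}^{d-1}\binom{N-1}j=\Phi(N-1,d,\tfrac12).$$
For $N=d+1$, the origin is interior to the hull with positive probability, and all samples are then support samples. With Proposition 2 this gives $\zeta=d+1$. ∎

### Proof of Proposition 3

The argument is the one for the VC-dimension of ellipsoids; cf. [21]. Each violation set of row $i$ has the form $\{f>0\}$ for a polynomial $f$ of degree at most two with $\operatorname{tr}\nabla^2f\ge0$. Indeed, take $f(\delta)=\|A_i(x)\delta+b_i(x)\|^2-c_i(x)^2$ if $c_i(x)\ge0$, and $f=1$ otherwise.

Put $D=d(d+3)/2$, and take any points $\delta_1,\dots,\delta_{D+1}$. The polynomials of degree at most two form a space of dimension $D+1$. On this space there is therefore a nontrivial relation
$$\sum_j\lambda_jf(\delta_j)=\lambda_0\operatorname{tr}\nabla^2f,\qquad\lambda_0\ge0.$$
The trace functional is nonzero, so $\lambda_1,\dots,\lambda_{D+1}$ are not all zero. Taking $f=1$ shows that they sum to zero, so at least one is negative. If $f$ were positive at exactly those $\delta_j$ with $\lambda_j<0$, the left-hand side would be negative. This is impossible when $\operatorname{tr}\nabla^2f\ge0$. Hence $v_i\le D$, and Lemma 2 completes the proof. ∎
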